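\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}

\title{Euler Tours and Strong Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the strong embedding conjecture, the surface form of the cycle double
cover problem, through Euler tours. We show that the conjecture holds, with
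any one face prescribed, provided that from every Euler tour that is not a
cycle one can remove disjoint cycles, avoiding its transitions, so that a
single closed trail remains. We prove this removal statement, as a parity
theorem, whenever at most one vertex has degree in $\{6,10,14,\dots\}$. By a
second parity argument we prove that if at most two vertices have degree
greater than four, then every Euler tour bounds a face of an embedding whose
other faces are all bounded by cycles. The two exceptional degrees are
unrestricted. The strong embedding conjecture itself is not proved here.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Every bridgeless graph has a cycle double cover
\cite{OpenAI,Kintali,Oum}. For a cubic graph, attaching a disc to each cycle
of the cover produces a surface. At a vertex of larger degree the discs may
form several cones that meet only at that vertex. Whether this can always be
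avoided is the question behind the topological formulation of the problem
\cite{Haggard,LittleRingeisen,Jaeger}.

Graphs are finite and may have loops and parallel edges. Each edge consists of
two \emph{half-edges}. A \emph{cycle} is a connected 2-regular subgraph. A
graph is \emph{2-connected} if it is connected and loopless, has at least three
vertices, and has no cut vertex.

\begin{definition}
A cellular embedding in a closed surface, orientable or not, is \emph{strong}
if every face is bounded by a cycle.
\end{definition}

\begin{conjecture}[Strong Embedding Conjecture]
\label{conj:strong}
Every 2-connected graph has a strong embedding.
\end{conjecture}

We fall short of proving Conjecture~\ref{conj:strong}. We reduce it to a
statement about Euler tours, prove that statement under a parity hypothesis,
and obtain embeddings for a restricted class of graphs with unbounded degrees.

A \emph{transition system} pairs up the half-edges at each vertex, and its
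pairs are called \emph{transitions}. It partitions the edges into closed
trails. We identify an \emph{Euler tour} with a transition system that has
exactly one closed trail.

\begin{definition}
\label{def:removable}
Let $W$ be an Euler tour of a graph $H$. A family $\cD$ of vertex-disjoint
cycles is \emph{removable} from $W$ if the following hold.
\begin{enumerate}
\item At a vertex of degree at least four, no cycle of $\cD$ uses a transition
of $W$.
\item Delete the edges of $\cD$. At each vertex of degree at least four on a
cycle of $\cD$, pair the two half-edges that have lost their partners. Then
the remaining edges form exactly one closed trail.
\end{enumerate}
The empty family is always removable.
\end{definition}

\begin{theorem}[Reduction]
\label{thm:reduction}
Suppose that every Euler tour of a graph with a vertex of degree at least four
has a nonempty removable family. Then for every cycle $C$ of a 2-connected
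graph, some strong embedding has a face bounded by $C$.
\end{theorem}

\begin{theorem}[Parity]
\label{thm:parity}
Let $W$ be an Euler tour of $H$, and let $h$ be a half-edge at a vertex $u$ of
degree at least four. Suppose that the degree of every other vertex is two or
a multiple of four. Then the number of removable families that either avoid
$u$ or contain $h$ is even. In particular, a nonempty removable family exists.
\end{theorem}

\begin{theorem}[Two large vertices]
\label{thm:two}
Let $W$ be an Euler tour of a connected graph $H$ in which at most two vertices
have degree greater than four. Then $H$ has a cellular embedding in which $W$
bounds one face and every other face is bounded by a cycle.
\end{theorem}

\subsection{Related work}
Jaeger's survey \cite{Jaeger} places Conjecture~\ref{conj:strong} among the
strengthenings of the cycle double cover conjecture. Zhang \cite{Zhang} proved
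it for graphs with no $K_5$-minor. In the cubic case, the idea of extending a
prescribed cycle to a double cover by passing to another cycle in a smaller
graph appears in work of Esteva and Jensen \cite{EstevaJensen}.

The result closest to Theorem~\ref{thm:two} is Ulyanov's proof of Sabidussi's
compatibility conjecture \cite{Ulyanov}. For an Euler tour of a graph of
minimum degree at least four, it gives a cycle decomposition using no
transition of the tour. When all degrees are four or six, such a decomposition
and the tour form a surface. From degree eight on they need not. Four colours,
as used in \cite{Ulyanov}, also cannot distinguish the cycles at a vertex of
degree ten or more. Theorem~\ref{thm:two} allows two vertices of arbitrary
degree, but requires the rest to have degree at most four. So neither result
contains the other.

Several ingredients are borrowed. The three-term relation of
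Lemma~\ref{lem:three} goes back to Kotzig \cite{Kotzig} and underlies Bouchet's
isotropic systems \cite{Bouchet}. The pairing of perfect matchings that we use
is the matchings connectivity matrix studied by Cygan, Kratsch and Nederlof
\cite{CKN}. Theorem~\ref{thm:parity} is modelled on Smith's theorem and
Thomason's lollipop argument \cite{Thomason}. Its cancellation step resembles
Wilson's cycle popping \cite{Wilson}. The colour count in
Lemma~\ref{lem:transfer} is a modulo-two form of the cancellation in Penrose's
evaluation \cite{Penrose}.

\subsection{Proof strategy and roadmap}
\begin{enumerate}
\item \emph{Matchings.} Section~\ref{sec:preliminaries} records a linear
relation modulo two for the property of being a single closed trail.
\item \emph{Structural reduction.} Section~\ref{sec:reduction} builds a surface
a few faces at a time while keeping its boundary connected. Each step is a
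removable family in an auxiliary Euler tour.
\item \emph{Removable families.} Section~\ref{sec:parity} follows a path out of
$u$ until it closes up, and cancels all outcomes except cycles through $u$.
\item \emph{Vertices of degree four.} Section~\ref{sec:four} shows that an odd
count at the two large vertices resolves all the other vertices at once.
\item \emph{The two large vertices.} Section~\ref{sec:two} produces that odd
count. Section~\ref{sec:embeddings} converts the result into strong embeddings.
\end{enumerate}

\section{Preliminaries}
\label{sec:preliminaries}

Let $\alpha$ and $\beta$ be perfect matchings of a finite nonempty set $Y$.
Their union splits into alternating cycles, where a common pair counts as a
cycle of length two. Define $\ip{\alpha}{\beta}\in\F_2$ to be $1$ if there is
exactly one such cycle, and $0$ otherwise. If $\varepsilon$ pairs the two halves
of each edge of a graph, then a transition system $\iota$ is an Euler tour
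exactly when $\ip{\varepsilon}{\iota}=1$.

\begin{lemma}[Three-term relation]
\label{lem:three}
Let $\beta_1,\beta_2,\beta_3$ be perfect matchings that agree outside four
points and pair those points in the three possible ways. Then
\[
\ip{\alpha}{\beta_1}+\ip{\alpha}{\beta_2}+\ip{\alpha}{\beta_3}=0
\qquad\text{for every perfect matching }\alpha .
\]
\end{lemma}

\begin{proof}
The common pairs together with $\alpha$ form two paths, whose ends are the four
points, and possibly some cycles. If a cycle occurs, all three terms vanish.
Otherwise one pairing closes each path on itself, and the other two join the
paths into one cycle.
\end{proof}

Let $\ell$ be a set of disjoint pairs that does not cover $Y$. If
$\alpha\cup\ell$ has no cycle, let $\alpha/\ell$ be the perfect matching of the
uncovered points that pairs the two ends of each path in $\alpha\cup\ell$. For
every perfect matching $\beta\supseteq\ell$,
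\[
\ip{\alpha}{\beta}=
\begin{cases}
\ip{\alpha/\ell}{\beta\setminus\ell},&\text{if }\alpha\cup\ell\text{ has no cycle},\\
0,&\text{otherwise.}
\end{cases}
\tag{2.1}
\]

Given a multiset of closed trails in a graph, the \emph{link} $L_v$ is the
multigraph whose vertices are the half-edges at $v$. It has one edge for each
passage of a trail through $v$, joining the two half-edges of that passage.

\begin{lemma}[Links and surfaces]
\label{lem:surface}
Suppose that a multiset of closed trails in a connected graph covers every edge
twice, and that each $L_v$ is a single cycle. Then these trails are the face
boundaries of a cellular embedding.
\end{lemma}

\begin{proof}
Attach a disc along each trail. An interior point of an edge lies on two
half-discs. A neighbourhood of $v$ is the cone over $L_v$, which is a disc. The
resulting space is therefore a closed surface.
\end{proof}

\section{Reduction to Euler tours}
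\label{sec:reduction}

Let $G$ be 2-connected. A \emph{patch} is a nonempty multiset $\cP$ of cycles
of $G$ such that each link is either a single cycle through all its vertices or
a disjoint union of paths. In the first case the vertex of $G$ is
\emph{closed}. In the second case, each path component with at least one edge
is a \emph{fan}.

Every edge of $G$ lies in at most two cycles of a patch. Call it \emph{free} if
it lies in none, and a \emph{boundary edge} if it lies in one. The ends of the
fans are precisely the halves of boundary edges.

Take the graph formed by the non-closed vertices and the free edges, and call
its components \emph{free components}. Each contains a fan. Otherwise all edges
incident with it would be free, so it would be all of $G$, although $\cP$ is
nonempty.

Let $H(\cP)$ have the free components as vertices and the boundary edges as
edges. Pairing the two ends of each fan gives a transition system of $H(\cP)$.
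A free component with $k$ fans has degree $2k$. Call $\cP$ \emph{unicursal} if
this transition system is an Euler tour. A single cycle of $G$ is a unicursal
patch.

\begin{proposition}[Extending a patch]
\label{prop:extend}
Let $\cP$ be a unicursal patch.
\begin{enumerate}
\item If every vertex of $H(\cP)$ has degree two, then adding one cycle to
$\cP$ gives the faces of a strong embedding.
\item If the tour of $H(\cP)$ has a nonempty removable family, then $\cP$ is
properly contained in a unicursal patch.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: components with one fan.}
Suppose that a free component $K$ has exactly one fan, at the vertex $x$. Every
other vertex of $K$ is incident only with free edges. A boundary edge at $x$
leads to another vertex with a fan, and that vertex lies outside $K$. Since $x$
is not a cut vertex, $K=\{x\}$. As $G$ is loopless, the fan is all of $L_x$.

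If all free components are of this kind, the boundary edges form a cycle of
$G$. Adding this cycle closes every link, and Lemma~\ref{lem:surface} proves
the first assertion.

\medskip\noindent\textbf{Step 2: lifting a removable family.}
Let $\cD$ be nonempty and removable. Suppose that a cycle of $\cD$ passes
through $K$ using half-edges $a$ and $b$, which lie at vertices $x$ and $y$ of
$G$. Choose an $x$--$y$ path $Q_K$ of free edges, trivial when $x=y$. The edges
of $\cD$ and these paths form vertex-disjoint cycles of $G$. Add them to $\cP$.

If $K$ has one fan, its only vertex becomes closed. Otherwise $a$ and $b$ are
ends of different fans, by the first condition of
Definition~\ref{def:removable}. When $x=y$, the new edge of $L_x$ joins these
two fans. When $x\ne y$, the new link edges at $x$ and $y$ each extend a fan by
an isolated vertex of the link. At an inner vertex of $Q_K$, the new link edge
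joins two isolated vertices. No cycle is created in any of these links, so we
again have a patch.

\medskip\noindent\textbf{Step 3: the new boundary.}
The edges of $\cD$ leave the boundary, and the edges of the paths $Q_K$ enter
it. Let $K$ lie on $\cD$ and have at least two fans, and let $\bar a,\bar b$ be
the former partners of $a,b$. The new boundary runs from $\bar a$ along $Q_K$
to $\bar b$. All other surviving transitions are unchanged. The new boundary is
thus the closed trail of Definition~\ref{def:removable} with some paths
inserted. Hence the new patch is unicursal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
A patch has at most $2|E(G)|$ cycles, so there is a maximal unicursal patch
$\cP$ containing $C$. By the hypothesis and the second part of
Proposition~\ref{prop:extend}, every vertex of $H(\cP)$ has degree two. The
first part completes the embedding.
\end{proof}

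\section{A parity theorem for removable families}
\label{sec:parity}

We prove Theorem~\ref{thm:parity}. Suppressing the vertices of degree two
preserves the removable families, so assume that there are none. Let $\iota$ be
the transition system of $W$, and write $\bar a$ for the partner of $a$ in
$\iota$. If $a,b$ are half-edges at the same vertex and $b\ne a,\bar a$, then
\emph{switching to} $\{a,b\}$ replaces $\{a,\bar a\},\{b,\bar b\}$ by
$\{a,b\},\{\bar a,\bar b\}$.

For a family $\cD$ of vertex-disjoint cycles, let $f(\cD)\in\F_2$ be $1$
exactly when $\cD$ is removable. Equivalently, $\cD$ uses no transition of
$\iota$, and switching to all its passages produces exactly $|\cD|+1$ closed
trails.

Suppose now that $\cD$ avoids $u$. A \emph{probe} for $\cD$ is a trail $P$ that
starts with $h$ and whose inner vertices are distinct and lie outside
$V(\cD)\cup\{u\}$. Put $f(\cD,P)=1$ if both of the following hold, and
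$f(\cD,P)=0$ otherwise.
\begin{itemize}
\item No passage of $\cD$, and no passage of $P$ through an inner vertex, is a
transition of $\iota$.
\item Switching to all these passages produces exactly $|\cD|+1$ closed trails.
\end{itemize}
The cycles of $\cD$ account for $|\cD|$ of the trails. So the second condition
says that the switched system is an Euler tour of $H-E(\cD)$, and
Lemma~\ref{lem:three} applies to it.

According to its last vertex, a probe is of one of four kinds. It
\emph{returns} if that vertex is $u$, it \emph{hits} $\cD$ if that vertex is in
$V(\cD)$, and it is a \emph{lollipop} if that vertex is one of its inner
vertices. Otherwise it is \emph{open}.

\begin{lemma}[Continuing a probe]
\label{lem:continue}
If $\cD$ avoids $u$, then $f(\cD)=\sum_P f(\cD,P)$, where $P$ ranges over the
probes for $\cD$ that are not open.
\end{lemma}

\begin{proof}
The probe consisting of one edge has value $f(\cD)$. Let $P$ be an open probe
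that arrives by the half-edge $e$ at a vertex $v$ of degree $2k$. Then $k$ is
even, and no switch has been made at $v$. For each half-edge $a\ne e$ at $v$,
let $Pa$ be the probe that continues through $a$.

We have $f(\cD,P\bar e)=0$. For each of the $k-1$ other transitions
$\{a,\bar a\}$ at $v$, Lemma~\ref{lem:three} gives
\[
f(\cD,Pa)+f(\cD,P\bar a)=f(\cD,P).
\]
This also holds if $\cD$ or $P$ already uses a transition of $\iota$, since all
terms then vanish. As $k-1$ is odd, $f(\cD,P)$ is the sum of the values of the
one-edge extensions of $P$. Repeat this replacement until no open probe is left.
\end{proof}

\begin{lemma}[Returning probes]
\label{lem:return}
If $P$ returns and traces the cycle $D$, then $f(\cD,P)=f(\cD\cup\{D\})$.
\end{lemma}

\begin{proof}
Let $P$ arrive at $u$ by $e$. We may assume that no other passage of $\cD$ or
$P$ is a transition of $\iota$. If $e=\bar h$, then $D$ is a closed trail of
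the switched system. Another transition at $u$ lies on a further closed trail,
so both sides are zero. If $e\ne\bar h$, then $D$ is a segment of a closed
trail, lying between $\bar h$ and $\bar e$. Switching to $\{h,e\}$ cuts this
segment out and raises the number of closed trails by exactly one.
\end{proof}

A lollipop consists of a path $S$ from $u$ to a vertex $v$, followed by a cycle
$D$ through $v$. The path $S$ is a probe for $\cD\cup\{D\}$ that hits $D$. Let
$S$ arrive by $e$, and let $a,b$ be the half-edges of $D$ at $v$. There are
exactly two lollipops with this path and this cycle. The first, $P_a$,
continues from $e$ to $a$, and the second, $P_b$, continues from $e$ to $b$.

\begin{lemma}[Reversing a lollipop]
\label{lem:lollipop}
With this notation,
$f(\cD,P_a)+f(\cD,P_b)=f(\cD\cup\{D\},S)$.
\end{lemma}

\begin{proof}
The three terms prescribe the same switches away from $v$. If one of these
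passages is a transition of $\iota$, all terms vanish. Otherwise make these
switches, so that $D$ becomes a segment joining $a$ to $b$. There are three
cases.

If $b=\bar a$, the right side is zero. Each lollipop inserts $D$ into the
transition $\{e,\bar e\}$, so the two terms on the left are equal.

If $e=\bar a$, then $f(\cD,P_a)=0$. The switch for $P_b$ joins $e$ to $\bar b$
through $D$. The removal of $D$ joins $e$ to $\bar b$ directly. So the other two
terms are equal. The case $e=\bar b$ is symmetric.

In the remaining case $e,\bar e,a,\bar a,b,\bar b$ are distinct. After the
segment $D$ is suppressed, the three terms pair the points
$e,\bar e,\bar a,\bar b$ as follows:
\[
\begin{array}{c|c}
f(\cD,P_a)&\{e,\bar b\},\ \{\bar e,\bar a\}\\
f(\cD,P_b)&\{e,\bar a\},\ \{\bar e,\bar b\}\\
f(\cD\cup\{D\},S)&\{e,\bar e\},\ \{\bar a,\bar b\}
\end{array}
\]
Lemma~\ref{lem:three}, applied in $H-E(\cD)-E(D)$, gives the identity.
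\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
Sum the identity of Lemma~\ref{lem:continue} over all families $\cD$ that avoid
$u$. The probes that hit their family contribute
\[
\Sigma=\sum_{\cD}\ \sum_{S\text{ hits }\cD}f(\cD,S).
\]
By Lemma~\ref{lem:lollipop}, the lollipops contribute the sum of
$f(\cD\cup\{D\},S)$ over all triples $(\cD,D,S)$ as above. A probe that hits a
family hits exactly one of its cycles, so this sum is also $\Sigma$. The two
contributions cancel.

A cycle containing $h$ is traced by exactly one returning probe.
Lemma~\ref{lem:return} therefore leaves
\[
\sum_{\cD\text{ avoids }u}f(\cD)=\sum_{\cD\text{ contains }h}f(\cD).
\tag{4.1}
\]
This is the stated parity. The empty family contributes $1$ to the left side,
so there is another removable family.
\end{proof}

\begin{corollary}[The only way to get stuck]
\label{cor:stuck}
Let $\cP$ be a maximal unicursal patch of a 2-connected graph. Either one more
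cycle completes $\cP$ to a strong embedding, or at least two free components
each have an odd number of fans greater than one.
\end{corollary}

\begin{proof}
Suppose that at most one free component has an odd number of fans greater than
one. If $H(\cP)$ had a vertex of degree at least four, we could choose $u$ so
that Theorem~\ref{thm:parity} applies. Proposition~\ref{prop:extend} would then
contradict maximality. So all degrees are two, and the same proposition
completes $\cP$.
\end{proof}

\section{Colouring the vertices of degree four}
\label{sec:four}

We turn to Theorem~\ref{thm:two}. Fix distinct vertices $u,v$ of $H$ such that
every other vertex has degree two or four. Let $U$ and $V$ be the sets of
half-edges at $u$ and $v$, and put $X=U\cup V$. Write $\iota_U$, $\iota_V$ and
$\iota_X$ for the restrictions of the transition system $\iota$ of $W$.

A \emph{resolution} $\rho$ pairs the half-edges at all vertices other than $u$
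and $v$. At a vertex of degree four it must use one of the two pairings
different from that of $\iota$. A resolution splits the edges into trails with
both ends in $X$ and some number $z(\rho)$ of closed trails. The ends of the
former trails define a perfect matching $\pi(\rho)$ of $X$.

\begin{lemma}[An odd sum of resolutions]
\label{lem:resolutions}
In $\F_2$,
\[
\sum_{\rho:\ z(\rho)=0}\ip{\pi(\rho)}{\iota_X}=1 .
\]
\end{lemma}

\begin{proof}
Start with $\ip{\varepsilon}{\iota}=1$, and apply Lemma~\ref{lem:three} at each
vertex of degree four other than $u$ and $v$. This gives
$\sum_\rho\ip{\varepsilon}{\rho\cup\iota_X}=1$. The term of $\rho$ is zero if
$z(\rho)>0$, and is $\ip{\pi(\rho)}{\iota_X}$ otherwise.
\end{proof}

\begin{definition}
A partition $\cS$ of $X$ is \emph{admissible} if there are perfect matchings
$\mu$ of $U$ and $\nu$ of $V$ with
\[
\ip{\iota_U}{\mu}=\ip{\iota_V}{\nu}=1
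\]
such that each block of $\cS$ is a pair of $\mu$, a pair of $\nu$, or the union
of one pair of each.
\end{definition}

For $S\subseteq X$ and a perfect matching $\pi$ of $X$, let $c_S(\pi)$ be $1$ if
$S$ is a union of pairs of $\pi$, and $0$ otherwise. Put
$c_{\cS}=\prod_{S\in\cS}c_S$.

\begin{lemma}[From an odd count to a surface]
\label{lem:transfer}
Suppose that an admissible partition $\cS$ satisfies
\[
\sum_{\rho:\ z(\rho)=0}c_{\cS}(\pi(\rho))=1 .
\tag{5.1}
\]
Then $H$ has the embedding required in Theorem~\ref{thm:two}.
\end{lemma}

\begin{proof}
Use the blocks of $\cS$ as colours, and add one more colour if necessary to
make the number $N$ of colours even. Consider the edge colourings $\kappa$ in
which each half-edge in $X$ has its own block as its colour. Count the pairs
$(\rho,\kappa)$ such that every transition of $\rho$ is monochromatic.

A given $\rho$ occurs in $c_{\cS}(\pi(\rho))N^{z(\rho)}$ pairs. By (5.1), the
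total is odd. Hence some colouring $\kappa$ occurs in an odd number of pairs.

For this $\kappa$, the number of choices of $\rho$ is a product of local counts,
and each local count is odd. At a vertex of degree four other than $u$ and $v$,
the local count would be two if all four half-edges had the same colour. So two
colours occur there, each twice, and the pairing they define differs from that
of $\iota$. At a vertex of degree two other than $u$ and $v$, both half-edges
have the same colour. At $u$ and $v$, each colour occurs zero or two times, and
the colours define the pairings $\mu$ and $\nu$.

Thus every colour class is a disjoint union of cycles. These cycles and $W$
cover every edge twice. The links at $u$ and $v$ are $\iota_U\cup\mu$ and
$\iota_V\cup\nu$, which are single cycles by admissibility. Every other link is
the union of two different pairings of four points, or is a cycle of length
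two. Lemma~\ref{lem:surface} applies.
\end{proof}

\section{The two large vertices}
\label{sec:two}

It remains to find an admissible partition satisfying (5.1).

\begin{lemma}[Expanding a matching]
\label{lem:expand}
For every perfect matching $\alpha$ of a nonempty set there is a set
$\cT(\alpha)$ of perfect matchings such that $\ip{\alpha}{\tau}=1$ for all
$\tau\in\cT(\alpha)$, and
\[
\ip{\alpha}{\beta}=\sum_{\tau\in\cT(\alpha)}\ip{\tau}{\beta}
\qquad\text{for every perfect matching }\beta .
\]
\end{lemma}

\begin{proof}
We use induction on the number of pairs. For one pair, take
$\cT(\alpha)=\{\alpha\}$. Otherwise choose two pairs $\{a,b\},\{c,d\}$ of
$\alpha$, and put $p_1=\{a,c\}$ and $p_2=\{a,d\}$. Define
\[
\alpha_i=\alpha/\{p_i\},\qquad
\cT_i=\bigl\{\tau\cup\{p_i\}:\tau\in\cT(\alpha_i)\bigr\},\qquad
\cT(\alpha)=\cT_1\cup\cT_2 .
\]
The sets $\cT_1$ and $\cT_2$ are disjoint. By (2.1),
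$\ip{\alpha}{\tau\cup\{p_i\}}=\ip{\alpha_i}{\tau}=1$ for
$\tau\in\cT(\alpha_i)$. Next,
\[
\sum_{\tau\in\cT_i}\ip{\tau}{\beta}=\ip{\alpha_i\cup\{p_i\}}{\beta}.
\]
Indeed, both sides vanish if $p_i\in\beta$. Otherwise this is the induction
hypothesis for $\beta/\{p_i\}$, again by (2.1). Finally, the matchings $\alpha$,
$\alpha_1\cup\{p_1\}$ and $\alpha_2\cup\{p_2\}$ pair $a,b,c,d$ in the three
possible ways and agree elsewhere. Lemma~\ref{lem:three} finishes the proof.
\end{proof}

\begin{proposition}[Admissible partitions detect tours]
\label{prop:span}
On perfect matchings $\pi$ of $X$, the function $\pi\mapsto\ip{\pi}{\iota_X}$ is
a sum over $\F_2$ of functions $c_{\cS}$ with $\cS$ admissible.
\end{proposition}

\begin{proof}
Given $\pi$, let $\ell$ and $\ell'$ be its sets of pairs inside $U$ and inside
$V$. Its other pairs define a bijection $\sigma$ from the rest of $U$ to the
rest of $V$. Call $(\ell,\ell')$ \emph{acyclic} if neither $\iota_U\cup\ell$ nor
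$\iota_V\cup\ell'$ contains a cycle.

If $(\ell,\ell')$ is not acyclic, then $\ip{\pi}{\iota_X}=0$, because $U$ and
$V$ are both nonempty. If it is acyclic, then $\ell$ does not cover $U$ and
$\ell'$ does not cover $V$. Put $\alpha=\iota_U/\ell$ and
$\alpha'=\iota_V/\ell'$. By (2.1) and Lemma~\ref{lem:expand},
\[
\ip{\pi}{\iota_X}=\ip{\alpha}{\sigma^{-1}\alpha'}
=\sum_{\tau\in\cT(\alpha)}\ip{\sigma\tau}{\alpha'} .
\tag{6.1}
\]

Now, independently of $\pi$, consider all tuples $(\ell,\ell',\tau,\tau',\phi)$
with the following properties.
\begin{itemize}
\item $\ell$ and $\ell'$ are sets of disjoint pairs in $U$ and $V$, and
$(\ell,\ell')$ is acyclic.
\item $\tau\in\cT(\iota_U/\ell)$, and $\tau'$ is a perfect matching with
$\ip{\tau'}{\iota_V/\ell'}=1$.
\item $\phi$ is a bijection from the pairs of $\tau$ to the pairs of $\tau'$.
\end{itemize}
Say that $\pi$ \emph{fits} the tuple if it contains $\ell\cup\ell'$ and, for
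each $p\in\tau$, joins the two points of $p$ to the two points of $\phi(p)$.

If $\pi$ fits a tuple, then $\pi$ determines $\ell$ and $\ell'$. Together with
$\tau$, it also determines $\tau'=\sigma\tau$ and $\phi$. So (6.1) says that
$\ip{\pi}{\iota_X}$ is the parity of the number of tuples that $\pi$ fits.

The indicator of fitting a fixed tuple is
\[
\prod_{p\in\ell\cup\ell'}c_p\ \prod_{p\in\tau}
\bigl(c_{p\cup\phi(p)}+c_p\,c_{\phi(p)}\bigr).
\tag{6.2}
\]
This is because the bracket accepts the three pairings of $p\cup\phi(p)$ and
then cancels the one that does not cross between $U$ and $V$. Expand (6.2).
Every monomial is $c_{\cS}$ for a partition $\cS$ built from the matchings
$\mu=\ell\cup\tau$ and $\nu=\ell'\cup\tau'$. By (2.1) and
Lemma~\ref{lem:expand},
\[
\ip{\iota_U}{\mu}=\ip{\iota_U/\ell}{\tau}=1,\qquad
\ip{\iota_V}{\nu}=\ip{\iota_V/\ell'}{\tau'}=1 .
\]
Hence every such $\cS$ is admissible.
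\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If $H$ has one vertex, its loops form a cycle decomposition. The link of these
loops together with $W$ is $\varepsilon\cup\iota$, which is a single cycle, so
Lemma~\ref{lem:surface} applies.

Otherwise choose distinct vertices $u,v$ that include every vertex of degree
greater than four. Substitute Proposition~\ref{prop:span} into
Lemma~\ref{lem:resolutions}. The total is $1$, so at least one admissible
partition satisfies (5.1). Now apply Lemma~\ref{lem:transfer}.
\end{proof}

\section{From tours to strong embeddings}
\label{sec:embeddings}

In the next statement a single vertex and a single edge count as stars.

\begin{corollary}[Strong embeddings with a prescribed face]
\label{cor:stars}
Let $C$ be a cycle of a 2-connected graph $G$. Suppose that every component of
$G-E(C)$ is a star whose leaves lie on $C$, and that at most two of these stars
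contain more than two vertices of $C$. Then $G$ has a strong embedding in which
$C$ bounds a face.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:two} to the tour of $H=H(\{C\})$. The degree in $H$ of a
star $K$ is twice its number of vertices on $C$, so the hypothesis holds. Lift
each of the resulting cycles to $G$ by inserting the unique connecting path in
every star that it visits. Each lift is a cycle. We check the links formed by
the lifts and $C$.

A star with one vertex has a link of length two. For any other star $K$, the
link at $K$ in $H$ is a single cycle. So the passages of the lifts through $K$
join the vertices of $K\cap C$ in one cyclic order, which has length at least
two.

At a leaf, two passages begin. They use different edges of $C$ and the same
edge of $K$, so the link is a triangle. The link at the centre is obtained from
the cyclic order by replacing each leaf with its edge of $K$. If the centre
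lies on $C$, it is itself replaced by the link edge contributed by $C$. This
link is again a single cycle. Every edge is covered twice, and
Lemma~\ref{lem:surface} applies.
\end{proof}

For example, let $G$ be a simple Hamiltonian graph in which all vertices except
two nonadjacent ones have degree at most three. Then every Hamilton cycle of
$G$ bounds a face of a strong embedding, whatever the two exceptional degrees
are.

\section{Concluding remarks}
\label{sec:conclusion}

Theorem~\ref{thm:reduction} replaces the strong embedding conjecture by a
sufficient condition that mentions only one Euler tour at a time.
Theorem~\ref{thm:parity} verifies that condition for a class of tours with
arbitrarily many vertices of arbitrarily large degree. This does not yield the
conjecture, because the class is not preserved when faces are added. A cycle
removed through a vertex of degree eight leaves a vertex of degree six, and
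the path $Q_K$ may split a free component into several others.

The degree hypothesis is needed for the parity conclusion. Take two vertices
joined by six parallel edges, traversed in the order $e_1,\dots,e_6$. The only
family avoiding $u$ is the empty one. The removable families containing $e_1$
are the cycles $\{e_1,e_3\}$ and $\{e_1,e_5\}$. The count is therefore three.
We do not know whether a nonempty removable family always exists.

Theorem~\ref{thm:two} does handle two vertices whose degrees are congruent to
two modulo four, by resolving all faces together. Its proof uses the fact that
a cycle meets the two large vertices in an essentially unique order. An
analogue of Proposition~\ref{prop:span} for any number of large vertices,
combined with the proof of Lemma~\ref{lem:transfer}, would remove the degree
restriction from Theorem~\ref{thm:two} altogether.

\end{document}
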